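\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{mainth}{Theorem}
\newtheorem*{wusth}{W\"ustholz's Theorem}

\begin{document}

\title[Osserman's problem for the Gauss map]{On Osserman's problem for the Gauss map of minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Osserman asked whether the Gauss map of a non-flat complete minimal surface of
 finite total curvature can omit three points. We show that it cannot when the
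 surface has three ends, whatever the genus, and that in genus one it cannot omit
 three linearly independent directions.
\end{abstract}

\maketitle

Here is a partial solution of the problem on omitted values left open by
Osserman \cite{O64}.

\begin{mainth}
 Let $X:M\to\bR^3$ be a non-flat complete minimal immersion of a connected oriented
 surface, of finite total curvature. Suppose that its Gauss map omits three points
 of the sphere. Then the following hold.
 \begin{enumerate}
  \item[(i)] $M$ has at least four ends.
  \item[(ii)] If $M$ has genus one, then the three points lie on a great circle.
  Moreover, $M$ then has catenoidal ends, all of them have the same limiting normal,
  and the underlying elliptic curve has no complex multiplication.
  \item[(iii)] The total curvature of $M$ is at most $-24\pi$.
 \end{enumerate}
\end{mainth}

The completeness lemma of MacLane and Voss, which Okuyama and Yamanoi extended
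in \cite{OY}, is what makes the Weierstrass data of such a surface meromorphic at
the ends. From this Osserman deduced that at most three points are omitted
(cf.\ \cite[\S9]{O}); without the assumption on the total curvature, the sharp bound
is four by Fujimoto \cite{Fu}. There are many examples with two omitted points \cite{MS},
and two is conjectured to be the maximum. This was known in genus zero, in genus one
when some end is not embedded, and when the total curvature exceeds $-20\pi$
(Osserman \cite{O64}, Weitsman and Xavier \cite{WX}, Fang \cite{Fang},
Kawakami, Kobayashi and Miyaoka \cite{KKM}; see the survey \cite{K}).
A proof of the whole conjecture was announced in the preprint \cite{JM},
but the question is still treated as open (see, e.g., \cite{Ma}),
and we make no use of that preprint.

Neither (i) nor (ii) restricts the total curvature, and neither follows from counting
zeros and poles. For instance, every elliptic function with three critical values
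yields Weierstrass data which omit those values and lack only the period condition.
We do not settle the conjecture: surfaces of genus at least two with at least four ends,
and the special tori described in (ii), remain.

We exploit the period condition in two ways. For flat ends, Riemann's bilinear
relations express a positive integral through the torques of the ends
(for torque, see \cite{HK}). This step was suggested by the theorem of Montiel and
Ros \cite{MR} on maps whose critical values lie on an equator, and on a torus we combine it
with Bieberbach's estimates for univalent functions. For catenoidal ends, we use
transcendental number theory.

\begin{proof}
 We recall from \cite[\S9]{O} that $M=\Sigma\setminus\{p_1,\ldots,p_k\}$ conformally,
 where $\Sigma$ is a compact Riemann surface, say of genus $\gamma$, and that
 \begin{gather*}
  2\partial X=\bigl(1-g_0^2,\ i(1+g_0^2),\ 2g_0\bigr)\omega_0,
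 \end{gather*}
 where the Gauss map $g_0$ and the $1$-form $\omega_0$ are meromorphic on $\Sigma$.
 The three components are holomorphic on $M$ and have no common zero there,
 and the largest order $n_j$ of their poles at $p_j$ is at least $2$.
 The total curvature is $-4\pi d$, where $d:=\deg g_0$.

 Put $U:=\{a\in\bC;a^3=1\}$, and let $g:=T\circ g_0$, where $T$ is a M\"obius
 transformation sending the omitted values onto $U$. We write $w\mapsto w^*$ for the
 antipodal map transported by $T$. Let $\cP$ be the space of polynomials in $w$ of
 degree at most $2$. Each non-zero $P\in\cP$ has two roots in $\hat{\bC}$, the missing
 ones being placed at $\infty$. The complex span of the components of $\partial X$
 consists of the forms
 \begin{gather*}
  \omega_P:=P(g)\omega\qquad(P\in\cP)
 \end{gather*}
 for a meromorphic $1$-form $\omega$, which we are free to multiply by a non-zero constant.
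 Their real span corresponds to a real form $\cP_{\bR}$ of $\cP$, and we denote by
 $P\mapsto P^*$ the conjugation of $\cP$ fixing $\cP_{\bR}$. We shall use three facts.
 \begin{enumerate}
  \item[(a)] For $P\in\cP_{\bR}$, all periods of $\omega_P$ on $M$ are purely imaginary.
  In particular, its residues are real.
  \item[(b)] The roots of $P^*$ are the antipodes of those of $P$. A non-zero $P$ is a
  complex multiple of an element of $\cP_{\bR}$ if and only if its roots form an
  antipodal pair.
  \item[(c)] On $\cP_{\bR}$, the discriminant is a non-zero complex multiple of a positive
  definite quadratic form.
 \end{enumerate}
 Indeed, (a) says that $X$ is single-valued. The other two are invariant under
 M\"obius transformations and under scaling of $\omega$, and for the original data we have
 $P^*(w)=-w^2\overline{P(-1/\overline{w})}$, while
 $x_1(1-w^2)+ix_2(1+w^2)+2x_3w$ has discriminant $4|x|^2$ and vanishes at the points
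 corresponding to $\pm x/|x|$.

 Let $m_j$ be the local degree of $g$ at $p_j$, and let $k'$ be the number of ends
 lying over $U$. Since $g^{-1}(U)$ consists of ends, $3\le k'\le k$.
 Counting the zeros and poles of a generic $\omega_P$, and applying the
 Riemann--Hurwitz formula to $g$, we obtain Osserman's relations
 \begin{gather}
  \gamma-1+k\ \le\ \gamma-1+\frac12\sum_{j=1}^k n_j\ =\ d\ \le\ 2\gamma-2+k'.
  \label{eq:count}
 \end{gather}
 Equality holds on the right exactly when $g$ is unramified outside $g^{-1}(U)$.
 In particular, $\gamma\ge 1$ and
 \begin{gather}
  \sum_{j=1}^k(n_j-1)=2d-(2\gamma-2+k)\le d.\label{eq:poles}
 \end{gather}

 We call the end $p_j$ \emph{flat} if $m_j\ge n_j$. It is \emph{catenoidal} if
 $m_j=1$ and $n_j=2$.

\begin{lemma}\label{lem:residue}
 At a flat end, the residue of every $\omega_P$ is zero.
 At a catenoidal end, the residue of some $\omega_P$ is non-zero.
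\end{lemma}

\begin{proof}
 Passing to $1/g$ if necessary, we may assume that $a:=g(p_j)$ is finite.
 By (a), the linear form $r(P):=\Res_{p_j}\omega_P$ satisfies $r(P^*)=\overline{r(P)}$.
 If the end is flat, then $r(P)=P(a)r(1)$. So $r$ vanishes at $(w-a)^2$, and hence
 at $((w-a)^2)^*$. By (b), the latter polynomial is non-zero at $a$, so $r(1)=0$.
 If the end is catenoidal, then $(g-a)\omega$ has a simple pole there.
\end{proof}

 A meromorphic $1$-form $\phi$ on $\Sigma$ without residues has a class
 $[\phi]\in H^1(\Sigma,\bC)$. We denote the cup product by a dot, and define
 a Hermitian form by
 \begin{gather*}
  H(\phi,\psi):=\frac{i}{2}\,[\phi]\cdot\overline{[\psi]},\qquad H(\phi):=H(\phi,\phi).
 \end{gather*}
 Fix a local coordinate $t$ centered at each end, and let $M_\varepsilon$ be the complement
 in $\Sigma$ of the discs $\{|t|<\varepsilon\}$.
 We need the bilinear relations in the following classical form.

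\begin{lemma}\label{lem:bilinear}
 Let $\phi$ and $\psi$ be meromorphic on $\Sigma$, holomorphic on $M$ and without residues,
 and let $\Phi_j=\sum_n\Phi_{j,n}t^n$ and $\Psi_j=\sum_n\Psi_{j,n}t^n$ be their primitives
 near $p_j$. Then
 \begin{gather*}
  [\phi]\cdot[\psi]=2\pi i\sum_j\Res_{p_j}(\Phi_j\psi),\\
  \frac{i}{2}\int_{M_\varepsilon}\phi\wedge\overline{\psi}
  =H(\phi,\psi)-\pi\sum_j\sum_{n\neq 0}n\,\Phi_{j,n}\overline{\Psi_{j,n}}\,\varepsilon^{2n}.
 \end{gather*}
\end{lemma}

\begin{proof}
 Cut off $\Phi_j$ and $\Psi_j$ smoothly inside $\{|t|<\varepsilon/2\}$. This replaces
 $\phi$ and $\psi$ by smooth closed forms on $\Sigma$ which represent their classes.
 By Stokes' theorem, the disc about $p_j$ contributes
 $\int_{|t|=\varepsilon}\Phi_j\psi$ to $[\phi]\cdot[\psi]$ and
 $\int_{|t|=\varepsilon}\Phi_j\overline{\psi}$ to $[\phi]\cdot\overline{[\psi]}$.
 Evaluating these integrals termwise gives both formulas.
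\end{proof}

 Suppose for the moment that every end is flat and lies over $U$.
 Let $\Phi_j$ be a primitive of $\omega$ near $p_j$, and put
 \begin{gather*}
  \tau(p_j):=\Res_{p_j}\bigl(\Phi_j\,(g-g(p_j))\,\omega\bigr),\qquad
  \tau_a:=\sum_{g(p_j)=a}\tau(p_j),\qquad
  P_0(w):=\sum_{a\in U}\tau_a(w-a)^2.
 \end{gather*}
 The form in the first definition has order $m_j-2n_j+1$ at $p_j$, so
 \begin{gather}
  \tau(p_j)=0\quad\text{if}\quad m_j>2(n_j-1).\label{eq:notorque}
 \end{gather}

\begin{lemma}\label{lem:flat}
 Suppose that every end is flat and lies over $U$. Then
 \begin{gather}
  I:=\frac{i}{2}\int_M(1-|g|^2)^2\,\omega\wedge\overline{\omega}
  =H(\omega)-2H(g\omega)+H(g^2\omega),\label{eq:area}\\
  \Omega(P,Q):=[\omega_P]\cdot[\omega_Q]=2\pi i\sum_{a\in U}\tau_a\,(PQ'-P'Q)(a).
  \label{eq:torque}
 \end{gather}
 Moreover, $P_0$ is non-zero, it spans the kernel of the skew form $\Omega$,
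 and its roots are antipodal. In particular, at least two of the numbers $\tau_a$ are non-zero.
\end{lemma}

\begin{proof}
 By Lemma \ref{lem:bilinear}, the integral in \eqref{eq:area}, taken over $M_\varepsilon$,
 differs from the right hand side by a Laurent series in $\varepsilon^2$ with no
 constant term. Near $p_j$ we have $1-|g|^2=O(|t|^{m_j})$ and $m_j\ge n_j$, so the
 integrand is bounded. The Laurent series therefore has a finite limit as
 $\varepsilon\to 0$, and this limit must be $0$. This proves \eqref{eq:area}.

 Let $g(p_j)=a$. The contribution of $p_j$ to the first formula of Lemma \ref{lem:bilinear}
 is a skew form in $(P,Q)$. Since $(g-a)\omega$ and $\Phi_j(g-a)^2\omega$ are holomorphic
 at $p_j$, the only pair from the basis $1,\ w-a,\ (w-a)^2$ on which it can be non-zero is
 $(1,w-a)$, where its value is $2\pi i\,\tau(p_j)$. This proves \eqref{eq:torque}.

 By (a), $\overline{[\omega_Q]}=-[\omega_{Q^*}]$ for every $Q\in\cP$, so that
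 \begin{gather}
  H(\omega_P,\omega_Q)=-\frac{i}{2}\,\Omega(P,Q^*).\label{eq:reality}
 \end{gather}
 Since $I>0$, it follows that $\Omega\neq 0$. Hence the kernel of $\Omega$ is a line, and
 $P_0\neq 0$ because the three polynomials $(w-a)^2$ are linearly independent. For $Q\in\cP$,
 \begin{gather*}
  \Omega(P_0,Q)=2\pi i\sum_{a,b\in U}\tau_a\tau_b\bigl((a-b)^2Q'(a)-2(a-b)Q(a)\bigr).
 \end{gather*}
 The summand is skew in $(a,b)$, as $(a-b)(Q'(a)+Q'(b))=2(Q(a)-Q(b))$. So $P_0$ spans
 the kernel. Finally, $\Omega$ is real on $\cP_{\bR}$ by (a), so its kernel is spanned
 by an element of $\cP_{\bR}$. By (b), the roots of $P_0$ are antipodal, and thus distinct.
\end{proof}

 We can now prove (i). If $k=3$, then there is exactly one end over each point of $U$,
 and $m_1=m_2=m_3=d$. By \eqref{eq:poles}, the three positive integers $n_j-1$ have
 sum at most $d$. Hence every end is flat, and $2(n_j-1)\ge d$ for at most one $j$.
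 By \eqref{eq:notorque}, at most one $\tau_a$ is non-zero, contrary to Lemma \ref{lem:flat}.

 We turn to (ii), and assume until further notice that $\Sigma=\bC/\Lambda$,
 with coordinate $z$. Then equality holds throughout \eqref{eq:count}. That is,
 $k=d$, every end lies over $U$ and has $n_j=2$, and $g$ is unramified on $M$.
 So each end is either flat or catenoidal. The divisor of $\omega$ consists of double poles
 at the ends and double zeros at the poles of $g$. Therefore, whichever scale we choose
 for $z$, we may take
 \begin{gather}
  \omega=\frac{9\,(g')^2}{(g^3-1)^2}\,dz.\label{eq:omega}
 \end{gather}
 At an end $p_j$ over $a$, the leading term of $\omega$ is $m_j^2a^{-1}(z-p_j)^{-2}dz$.
 Thus the coefficients of $(z-p_j)^{-2}dz$ in $\omega_P$ add up to
 \begin{gather}
  \beta(P):=\sum_{a\in U}S_a\frac{P(a)}{a},\qquad\text{where}\quad
  S_a:=\sum_{g(p_j)=a}m_j^2>0.\label{eq:beta}
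 \end{gather}
 Let $\cA$ be the area of $\bC/\Lambda$, let $d\sigma$ denote Lebesgue measure,
 and use $t=z-p_j$ at the ends. If $\omega_P=f\,dz$ has no residues,
 then Lemma \ref{lem:bilinear} with $\psi=dz$ gives
 \begin{gather}
  [\omega_P]=A(P)\,[dz]-\frac{\pi}{\cA}\,\beta(P)\,[d\overline{z}],\qquad
  A(P)=\frac{1}{\cA}\lim_{\varepsilon\to 0}\int_{M_\varepsilon}f\,d\sigma.\label{eq:class}
 \end{gather}

\begin{lemma}\label{lem:catenoid}
 At least one end is catenoidal.
\end{lemma}

\begin{proof}
 Suppose that all ends are flat, so that Lemma \ref{lem:flat} applies, and scale $z$ so that
 $\cA=1$. Put $q:=\omega/dg=9g'/(g^3-1)^2$, and consider the rational function
 \begin{gather*}
  R(w):=\sum_{g(z)=w}q(z)^2.
 \end{gather*}
 It has no poles outside $U$, and $R(w)=O(w^{-8})$ at $\infty$ since the poles of $g$
 are simple. Let $p_j$ lie over $a$. If $m_j\ge 3$, then $\tau(p_j)=0$ and
 $q^2=O(|g-a|^{-2-2/m_j})=o(|g-a|^{-3})$ near $p_j$. If $m_j=2$ and $g-a=ct^2+\cdots$, then
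 \begin{gather*}
  \tau(p_j)=-\frac{16c}{a^2},\qquad q^2=\frac{4c}{a^2}\,(g-a)^{-3}(1+o(1)),
 \end{gather*}
 and two sheets contribute to $R$. Hence $(w-a)^3R(w)\to-\tau_a/2$ as $w\to a$.
 It follows that for some constants $\ell_0$ and $\ell_1$,
 \begin{gather}
  R(w)=\frac{\ell_0+\ell_1w}{(w^3-1)^3},\qquad
  \tau_a=-\frac{2}{27}(\ell_0+\ell_1a),\qquad
  P_0(w)=-\frac29(\ell_0w^2+\ell_1).\label{eq:trace}
 \end{gather}
 Since the roots of $P_0$ are distinct, $\ell_0\ell_1\neq 0$. So they are $\pm v$, where
 $\rho:=v^2=-\ell_1/\ell_0$, and $v^*=-v$. Replacing $g$ by $1/g$ inverts these roots,
 so we may assume that $|\rho|\le 1$. Put
 \begin{gather*}
  S:=\sum_{a\in U}S_a,\qquad A_0:=A(1),\qquad A_1:=A(w).
 \end{gather*}

\begin{claim}\label{cl:classes}
 We have $S_a=S/3$ for every $a\in U$, and
 \begin{gather*}
  [\omega]=A_0[dz],\qquad [g\omega]=A_1[dz]-\pi S[d\overline{z}],\qquad
  [g^2\omega]=\rho A_0[dz].
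 \end{gather*}
 Moreover, $I\le|A_0|^2$ and $|A_1|\ge\pi S$.
\end{claim}

\begin{proof}
 Since $\dim H^1(\Sigma,\bC)=2$, the map $P\mapsto[\omega_P]$ has a non-zero kernel,
 and this lies in the kernel of $\Omega$. Hence $\omega_{P_0}$ is exact, that is,
 $[g^2\omega]=\rho[\omega]$. Consequently
 \begin{gather*}
  [(g\mp v)^2\omega]=2v\,[(v\mp g)\omega].
 \end{gather*}
 By (b), $((w+v)^2)^*$ is a multiple of $(w-v)^2$. So \eqref{eq:reality} gives
 $H((v-g)\omega,(v+g)\omega)=0$, and the real part of this equation reads
 $H(g\omega)=|\rho|H(\omega)$. Now \eqref{eq:area} becomes
 \begin{gather*}
  0<I=(1-|\rho|)^2H(\omega),
 \end{gather*}
 so $|\rho|<1$ and $H(\omega)>0$. By \eqref{eq:class}, the exactness of $\omega_{P_0}$
 also gives $\beta(P_0)=0$, that is, $\sum_aS_aa=\rho\sum_aS_a\overline{a}$.
 The two sums have the same absolute value, so they vanish, and the three real numbers
 $S_a$ are equal. Then $\beta(1)=0$ and $\beta(w)=S$, which yields the three classes.
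 Finally, $H(\omega)=|A_0|^2$ and $|A_1|^2-\pi^2S^2=H(g\omega)\ge 0$.
\end{proof}

\begin{claim}\label{cl:lower}
 $|A_0|\ge\frac{153}{70}\pi S$.
\end{claim}

\begin{proof}
 By Claim \ref{cl:classes}, $\Omega(1,w)=2\pi iSA_0$. By \eqref{eq:torque} and
 \eqref{eq:trace}, $\Omega(1,w)=2\pi i\cdot(-\frac29\ell_0)$. Hence $|\ell_0|=\frac92S|A_0|$.
 Changing variables by $g$, we get
 \begin{gather*}
  I=\int_{\bC}(1-|w|^2)^2\sum_{g(z)=w}|q(z)|^2\,d\sigma(w)
  \ge|\ell_0|\int_{\bC}\frac{(1-|w|^2)^2}{|1-w^3|^3}\,|1-\rho w|\,d\sigma(w).
 \end{gather*}
 The fraction is invariant under $w\mapsto aw$ for $a\in U$, and the average of
 $|1-\rho aw|$ over $a\in U$ is at least $1$. So we may drop the factor $|1-\rho w|$.
 Substitute $1/w$ for $w$ outside the unit disc $\bD$, and note that the mean of the
 subharmonic function $|1-w^3|^{-3}$ on each circle $|w|=r<1$ is at least $1$. We find
 \begin{gather*}
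  \frac{I}{|\ell_0|}\ge\int_{\bD}\frac{(1-|w|^2)^2(1+|w|)}{|1-w^3|^3}\,d\sigma(w)
  \ge\pi\int_0^1(1-x)^2(1+\sqrt{x})\,dx=\frac{17\pi}{35}.
 \end{gather*}
 Thus $|A_0|^2\ge I\ge\frac92\cdot\frac{17}{35}\pi S|A_0|$, and $A_0\neq 0$ since $I>0$.
\end{proof}

\begin{claim}\label{cl:upper}
 For every $a\in U$, we have $|aA_0+A_1+\overline{a}\rho A_0|\le(1+2\log 2)\pi S$.
\end{claim}

\begin{proof}
 The number to be estimated is $A(P)$ for $P(w):=a+w+\overline{a}w^2$.
 Let $L$ be the closed arc of the unit circle which joins the other two points of $U$
 and misses $a$, and let $u:\hat{\bC}\setminus L\to\bD$ be conformal with $u(a)=0$.
 Up to a M\"obius transformation and a rotation, $u^{-1}$ is the Joukowski map.
 So $(du/u)^2$ extends to the rational quadratic differential with simple poles at the
 endpoints of $L$ and a double pole of leading coefficient $1$ at $a$, namely
 \begin{gather*}
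  \Bigl(\frac{du}{u}\Bigr)^2=\frac{3P(w)}{(w^3-1)^2}\,dw^2.
 \end{gather*}
 The only critical value of $g$ in $\hat{\bC}\setminus L$ is $a$. Hence each component $D$ of
 $g^{-1}(\hat{\bC}\setminus L)$ contains exactly one end $p_j$, and
 $u\circ g=\varphi^{m_j}$ for a conformal map $\varphi:D\to\bD$.
 These components fill $\Sigma$ up to a null set, and by \eqref{eq:omega},
 \begin{gather*}
  \omega_P=3m_j^2\,(\varphi'/\varphi)^2\,dz\quad\text{on }D.
 \end{gather*}

 Being simply connected, $D$ lifts to a plane domain, and we translate $p_j$ to $0$.
 Since $\omega_P$ has no residue, $\varphi''(0)=0$. So
 $\varphi^{-1}(x)=c\,(x+a_2x^2+a_3x^3+\cdots)$ is univalent on $\bD$ with $a_2=0$.
 Bieberbach's inequalities (cf.\ \cite[Chapter 2]{D}) state that $|a_3-a_2^2|\le 1$, and that
 $|a_2+c/\zeta|\le 2$ for every $\zeta\in\bC\setminus D$. Hence $|a_3|\le 1$, and $D$ contains
 the disc $\{|z|<r\}$ with $r:=|c|/2$. On this disc,
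 \begin{gather*}
  \frac{\varphi'}{\varphi}=\frac1z-\frac{2a_3}{c^2}z+\cdots,\qquad\text{so}\qquad
  \left|\int_{\varepsilon<|z|<r}\Bigl(\frac{\varphi'}{\varphi}\Bigr)^2d\sigma\right|
  \le\frac{4|a_3|}{|c|^2}\,\pi r^2\le\pi.
 \end{gather*}
 The integral of $|\varphi'/\varphi|^2$ over $D\cap\{|z|>\varepsilon\}$ is
 $2\pi\log(|c|/\varepsilon)+o(1)$ as $\varepsilon\to 0$, by conformal invariance.
 Its integral over $\{\varepsilon<|z|<r\}$ is at least $2\pi\log(r/\varepsilon)$,
 by Parseval's formula. Hence
 \begin{gather*}
  \int_{D\cap\{|z|\ge r\}}\Bigl|\frac{\varphi'}{\varphi}\Bigr|^2d\sigma\le 2\pi\log 2.
 \end{gather*}
 Summing over the components and using \eqref{eq:class}, we obtain
 $|A(P)|\le 3S_a(1+2\log 2)\pi$, and $3S_a=S$.
\end{proof}

 Square the inequality of Claim \ref{cl:upper} and average over $a\in U$.
 The cross terms cancel, so $|A_0|^2+|A_1|^2\le(1+2\log 2)^2\pi^2S^2$.
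 By Claims \ref{cl:classes} and \ref{cl:lower},
 \begin{gather*}
  5.77<1+\Bigl(\frac{153}{70}\Bigr)^2\le(1+2\log 2)^2<5.70,
 \end{gather*}
 which is absurd.
\end{proof}

 To deal with catenoidal ends, we use the analytic subgroup theorem.

\begin{wusth}[\cite{W}; see also {\cite[Chapter 6]{HW}}]
 Let $G$ be a connected commutative algebraic group over $\Qbar$, and let
 $x\in\Lie G_{\bC}$ satisfy $\exp x\in G(\Qbar)$. If a linear form $\ell$ on $\Lie G$,
 defined over $\Qbar$, vanishes at $x$, then there is a connected algebraic subgroup $K$
 of $G$ such that $x\in\Lie K_{\bC}\subset\ker\ell$.
\end{wusth}

 The critical values of $g$ lie in $U$, so the pair $(\Sigma,g)$ is defined over $\Qbar$
 (cf.\ \cite[Chapter 3]{GG}). We put the origin at an end, and now scale $z$ so that the
 Weierstrass function $\wp$ of $\Lambda$ has algebraic invariants and
 $g\in\Qbar(\wp,\wp')$. Then the ends are algebraic points, and the form \eqref{eq:omega}
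 is defined over $\Qbar$.

\begin{lemma}\label{lem:transcendence}
 If $P\in\cP_{\bR}$ has algebraic coefficients, then $\beta(P)=0$.
\end{lemma}

\begin{proof}
 Let $J$ be the generalized Jacobian of $\Sigma$ with modulus $2\sum_jp_j$
 (cf.\ \cite[Chapter V]{S}). It is a connected commutative algebraic group over $\Qbar$
 which projects onto $\Sigma$. Its Lie algebra is dual to the space of $1$-forms which are
 holomorphic on $M$ and have at most double poles at the ends, and the kernel of its
 exponential map is $H_1(M,\bZ)$, acting on these forms by integration.
 Let $\overline{J}$ and $\overline{\Sigma}$ be the complex conjugate groups.
 The linear form
 \begin{gather*}
  \ell(x,\overline{y}):=x(\omega_P)+\overline{y(\omega_P)}
 \end{gather*}
 on $\Lie(J\times\overline{J})$ is defined over $\Qbar$. By (a), it vanishes at the period
 $(\delta,\overline{\delta})$ for every $\delta\in H_1(M,\bZ)$. Apply W\"ustholz's Theorem
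 for each $\delta$ in a basis, and take the sum of the resulting subgroups. We get a connected
 algebraic subgroup $K\subset J\times\overline{J}$ whose Lie algebra lies in $\ker\ell$
 and contains every $(\delta,\overline{\delta})$.

 The vectors $(\lambda,\overline{\lambda})$ with $\lambda\in\Lambda$ span $\bC^2$, so $K$
 projects onto $\Sigma\times\overline{\Sigma}$. The fibers have finitely many components,
 so the induced map on rational first homology is also onto. Given
 $\eta\in H_1(\Sigma,\bQ)$, we can thus find $\delta_1,\delta_2\in H_1(M,\bQ)$,
 lying over $\eta$ and $0$ respectively, with $(\delta_1,\overline{\delta_2})\in\Lie K_{\bC}$.
 Then $(\delta_1-\delta_2,0)\in\ker\ell$. In other words, $\eta$ is represented by a
 rational cycle in $M$ on which $\omega_P$ has period zero. It follows that every period of
 $\omega_P$ is a rational linear combination of the numbers $2\pi ir_j$, where
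 $r_j:=\Res_{p_j}\omega_P\in\Qbar$.

 Integrate $z\,\omega_P$ around a period parallelogram with sides $\lambda_1,\lambda_2$
 whose interior contains representatives $z_1,\ldots,z_k$ of the ends.
 By the residue theorem and the preceding paragraph,
 \begin{gather*}
  \beta(P)+\sum_{j=1}^kr_jz_j+c_1\lambda_1+c_2\lambda_2=0
  \qquad\text{for some }c_1,c_2\in\Qbar.
 \end{gather*}
 Regard this as a linear form vanishing at $(1,z_1,\ldots,z_k,\lambda_1,\lambda_2)$,
 and apply W\"ustholz's Theorem to $\bG_a\times\Sigma^{k+2}$. The resulting subgroup
 projects onto the additive group $\bG_a$. It must contain $\bG_a\times\{0\}$, for otherwise
 it would embed in $\Sigma^{k+2}$ and be compact. Hence the first coefficient $\beta(P)$ of
 the linear form is zero.
\end{proof}

 We now finish the proof of (ii). By Lemma \ref{lem:catenoid}, there is a catenoidal end
 $p_j$. Write $U=\{a,b,c\}$ with $a=g(p_j)$. Then
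 \begin{gather*}
  r(P):=\Res_{p_j}\omega_P=\kappa_0P(a)+\kappa_1P'(a),\qquad
  \kappa_0,\kappa_1\in\Qbar,\quad\kappa_1\neq 0.
 \end{gather*}
 As in Lemma \ref{lem:residue}, $r$ vanishes at $(w-a)^2$, and hence at the polynomials with
 a double root at $a^*$. So $a^*$ is either $\infty$ or the algebraic number
 $a+2\kappa_1/\kappa_0$. Let $P_a$ be the polynomial with roots $a$ and $a^*$ such that
 $r(P_a)=1$. It has algebraic coefficients, and it belongs to $\cP_{\bR}$ by (a) and (b).
 By Lemma \ref{lem:transcendence} and \eqref{eq:beta}, there is $\kappa\neq 0$ such that the
 function $\kappa P_a(w)/w$ takes the values $0,\ S_c,\ -S_b$ at $a,b,c$ respectively.
 On the unit circle this function is a trigonometric polynomial of degree one.
 It is real at three points, so it is real on the whole circle, and it changes sign between
 $b$ and $c$. Therefore $a^*$ lies on the open arc from $b$ to $c$ which misses $a$.
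 Thus the circle through the three omitted points contains an antipodal pair,
 so it is a great circle.

 Suppose that there is also a catenoidal end over another point of $U$, say $b$.
 Since $P_a(b)\neq 0$, the polynomials $P_a$ and $P_b$ are linearly independent.
 By (c), there is $Q\in\cP_{\bR}$ which is orthogonal to both of them with respect to the
 discriminant, and has the same discriminant as $P_a$. These conditions are equations over
 $\Qbar$ whose only solutions in $\cP$ are $\pm Q$, so $Q$ has algebraic coefficients.
 By Lemma \ref{lem:transcendence}, $\beta$ vanishes on the basis $P_a,P_b,Q$ of $\cP$.
 This is impossible since $\beta(w)>0$. Hence all catenoidal ends lie over $a$.

 It follows that neither $(g-a)^2\omega$ nor $(g-a^*)^2\omega$ has residues.
 For $|\zeta|=1$, we have
 \begin{gather*}
  \beta((w-\zeta)^2)=-\zeta\sum_{\xi\in U}S_\xi|\xi-\zeta|^2\neq 0.
 \end{gather*}
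 Expanding the two forms in translates of $\wp$, we see that they are cohomologous to
 non-zero multiples of $(\wp+\alpha_1)dz$ and $(\wp+\alpha_2)dz$, with
 $\alpha_1,\alpha_2\in\Qbar$. As in \eqref{eq:class}, write
 $[\wp\,dz]=s[dz]-(\pi/\cA)[d\overline{z}]$. By (a) and (b), the class of the second form
 is proportional to the complex conjugate of the class of the first. This means that
 \begin{gather}
  \overline{(s+\alpha_1)}\,(s+\alpha_2)=(\pi/\cA)^2.\label{eq:quadratic}
 \end{gather}
 Suppose that $\Sigma$ has complex multiplication, and fix $\lambda\in\Lambda\setminus\{0\}$.
 Then $s$ is algebraic, because $(\wp-s)dz$ spans an eigenline for the action of a
 non-real endomorphism on algebraic de Rham cohomology. The curve $\overline{\Sigma}$ is
 isogenous to $\Sigma$, so $\overline{\lambda}/\lambda$ is algebraic, and hence so is
 $\cA/\lambda^2$. Now \eqref{eq:quadratic} shows that $\pi/\lambda^2$ is algebraic.
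 But for an elliptic curve over $\Qbar$ with complex multiplication, $\pi$ and $\lambda$
 are algebraically independent, by Chudnovsky \cite[Chapter 7]{C}.
 This proves (ii).

 For (iii), we return to arbitrary genus and suppose that $d\le 5$. By Lemma
 \ref{lem:residue} and the residue theorem, it cannot happen that one end is catenoidal
 and all the others are flat.

 Let $\gamma\ge 2$. Then (i) and \eqref{eq:count} force $\gamma=2$, $k=4$, $d=5$ and
 $n_j=2$ for all $j$. If $k'=3$, then equality holds on the right of \eqref{eq:count},
 so the local degrees at the ends are $5,5,5,1$. If $k'=4$, they are $5,5,4,1$ or $5,5,3,2$.
 In the first two cases there is a single catenoidal end. In the third, all ends are flat and
 at most one $\tau_a$ is non-zero by \eqref{eq:notorque}, contrary to Lemma \ref{lem:flat}.

 Let $\gamma=1$, so that $k=d\in\{4,5\}$. By (ii), there are at least two catenoidal ends
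 $p_1,p_2$ over one point $a$ of $U=\{a,b,c\}$. The only possibility is that $d=5$,
 with local degrees $1,1,3$ over $a$ and a single end over each of $b$ and $c$.
 Put the origin at the end of local degree $3$, and set $f:=(g-b)/(g-c)$.
 The elliptic function $h:=f'/f$ has two simple poles and a double zero at $0$,
 so it is a constant multiple of $1/(\wp-\wp(z_0))$, where $\pm z_0$ are its poles.
 The form $h^2dz$ is a multiple of $(g-a)^2\omega$, so it has no residue at $z_0$.
 Hence $\wp''(z_0)=0$.

 On the other hand, $h$ is even, so $f(z)f(-z)=f(0)^2$, and $z\mapsto-z$ preserves
 $\{p_1,p_2\}$. The residue theorem for $(g-a)\omega$ gives $g'(p_1)+g'(p_2)=0$, that is,
 $h(p_1)=-h(p_2)\neq 0$. So $p_2\neq-p_1$, and both points are half-periods.
 With $e_1:=\wp(p_1)$ and $e_2:=\wp(p_2)$, we get $\wp(z_0)=(e_1+e_2)/2$, and the
 differential equation of $\wp$ yields $\wp''(z_0)=-(e_1-e_2)^2/2\neq 0$.
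 This contradiction shows that $d\ge 6$, and the Theorem follows.
\end{proof}

\end{document}
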